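\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Design-based conformal prediction without sample splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Full conformal prediction fits a model and calibrates its errors on the same observations, and it is valid for any learning algorithm. For complex surveys it has been confined to special designs or to one stratum at a time. We prove that this restriction is unavoidable if the test unit is simply added to the sample, and that it disappears if one sampled unit is deleted to make room. For every fixed-size Rayleigh design, a suitable random deletion gives coverage exactly $1-\alpha$, for any population and any learner, with survey weights pooled across strata. These designs include stratified, conditional Poisson, Sampford and pivotal sampling. The deletion must realize the stochastic covering coupling, whose existence is known from a nonconstructive argument. We give an algorithm for it that takes an expected $O(nN/\delta)$ computations of inclusion probabilities and fails with probability at most $\delta$; a failure never reduces coverage. We also obtain exact coverage under successive sampling, and valid jackknife prediction sets under stratified multistage sampling with as few as one cluster per stratum.
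\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{What is the problem?}
A sample $S$ of $n$ units is drawn from a finite population by a known design, and a predictive model is fitted to it. For each unit $j$ outside the sample we want a set $\hat C_j$ that is likely to contain its response $y_j$. The guarantee should come from the design alone, and should hold however badly the model overfits. Under simple random sampling, full conformal prediction does this \citep{vovk}. It adds $j$ to the sample with a candidate response, refits the model, and retains the candidate unless its residual is unusually large. \citet{wieczorek} extended the guarantee to unequal-probability sampling with replacement. Among the problems he left open were unequal-probability sampling without replacement, combining strata, strata with few primary sampling units (PSUs), and unequal-probability cluster sampling.

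\paragraph{Why does it matter for surveys?}
Large surveys usually have all of these features. Many select only two PSUs per stratum, so a stratum cannot calibrate a 95\% interval by itself. Nor can such surveys easily afford to split the sample. The split that mimics the design gives one PSU from each stratum to the model and the other to calibration, halving the data for both tasks.

\paragraph{What has been in the way?}
A sample with a test unit added does not look like a sample. One stratum now has an extra member, and a fitted model can react to that. In Section~\ref{sec:pairs}, least squares with stratum intercepts brings a nominal 99\% set down to less than 75\% coverage, however large the sample and however small the sampling fraction. Proposition~\ref{prop:impossible} shows that no choice of weights gives a useful repair.

Our remedy is to let $j$ \emph{replace} a sampled unit, chosen at random so that the new set is distributed as a sample conditioned to contain $j$. With simple random sampling inside strata, any unit from the stratum of $j$ will do. With unequal probabilities the right choice depends on the entire sample, and finding it is the main mathematical task of this paper.

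\subsection{Related work}

Weighted conformal prediction is due to \citet{tibshirani}. \citet{prinster} and \citet{unify} explain its general principle: condition on an unordered data set, and weight each member by its probability of being the test point. \citet{gui} used the odds weights $(1-\pi_k)/\pi_k$ for independent inclusions. \citet{luo} works out the principle for finite populations. He obtains split conformal guarantees for Poisson and conditional Poisson samples, for other designs with computable sample probabilities, and for simple random or Poisson samples of whole clusters. For stratified designs, his weights are supported on the test unit's own stratum. Our coverage proof uses the same principle, applied after a deletion that changes what the correct weights are.

\citet{gwcp} pool groups of fixed sizes when the score has been fitted on separate data. \citet{leejung} extend this approach to surveys, with sample splitting, a superpopulation model and a with-replacement approximation. \citet{dunn} and \citet{hcp} treat exchangeable clusters. Section~\ref{sec:cluster} adapts the jackknife+ and jackknife-minmax of \citet{jackknife}, including their pairwise counting argument; \citet{hcp} gave a jackknife+ for exchangeable clusters.

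The coupling that we need is called \emph{stochastic covering}. Its existence follows from the negative association theorem of \citet{feder} and a flow argument; see \citet[Proposition 2.2]{pemantle}. That proof involves a network whose vertices are all the possible samples. \citet{moller} extended the existence result to general determinantal processes and asked for a simulation procedure. Our algorithm supplies one, up to a small failure probability, for all fixed-size Rayleigh measures on a finite set. It is a localization scheme in the sense of \citet{eldan} and \citet{chen}, and \citet{alberts} have studied couplings obtained by localizing two measures together. Our addition is a choice of steps under which both measures receive exactly the same reweighting.

\subsection{Our contributions}

We show that deleting one unit is both necessary and sufficient for full conformal prediction to pool information across strata.
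\begin{enumerate}
\item Without deletion, and with at most $r$ sampled units per stratum, every rule that is valid for all learners retains an arbitrary candidate value with average probability at least $1-(r+1)\alpha$ (Proposition~\ref{prop:impossible}).
\item With one deletion, every fixed-size Rayleigh design admits full conformal sets with coverage exactly $1-\alpha$ (Theorem~\ref{thm:coverage}). The model sees the other $n-1$ observations, and all of them serve for calibration.
\item A polynomial-time algorithm chooses the deletion (Theorem~\ref{thm:algorithm}). If only first-order inclusion probabilities are known, a union over deletions remains valid (Corollary~\ref{cor:union}).
\item Deletion also gives exact coverage under successive sampling (Theorem~\ref{thm:order}), and valid sets under stratified multistage sampling (Theorem~\ref{thm:cluster}).
\end{enumerate}
Section~\ref{sec:intuition} sets up the idea and Section~\ref{sec:methods} proves these results. Section~\ref{sec:examples} gives worked examples, and Section~\ref{sec:extensions} discusses limitations and other uses. Appendix~\ref{sec:precision} shows that, for a stable learner, the precision of our sets is governed by the size of the whole sample.

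\section{Introduction to conformal inference by deletion}\label{sec:intuition}

\subsection{Definitions}

The population is $U=\{1,\ldots,N\}$, and unit $k$ has fixed covariates $x_k$ and a fixed response $y_k$. A \emph{fixed-size design} is a distribution $p$ on the subsets of $U$ of size $n$. Write $S\sim p$ and $\pi_k=\PP(k\in S)$. We assume $0<\pi_k<1$; units sampled with certainty can be taken off the frame and used in every fit. Fix $\alpha\in(0,1)$. The \emph{coverage} of a family of prediction sets is
\begin{equation}\label{eq:coverage}
\frac{1}{N-n}\,\EE\sum_{j\notin S}\one\{y_j\in\hat C_j\},
\end{equation}
the probability of covering a unit drawn uniformly from outside the sample. Sampled responses are known, so \eqref{eq:coverage} is also a lower bound for coverage over the whole population.

A \emph{tilt} of $p$ is a design proportional to $p(s)\prod_{k\in s}\lambda_k$, with all $\lambda_k>0$. The design is \emph{Rayleigh} if, under every tilt, the inclusion indicators of any two distinct units have nonpositive covariance. Simple random, conditional Poisson, Sampford, Pareto and fixed-order pivotal sampling are Rayleigh \citep{branden}, as are determinantal designs with a projection kernel \citep{borcea}. So is any design that draws a single unit. Sampling independently across strata preserves the property.

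A \emph{score function} receives a set $A\subseteq U$, with a response attached to each member, and returns real scores $(V_k)_{k\in A}$. For example, it may fit any model to $A$ and return the absolute residuals. It may use labels, covariates and design information freely, but it is not told which member is the test unit. If the learner is randomized, we condition on its seed.

Given positive weights $w_k$ and an independent $\xi\sim\mathrm{Uniform}(0,1)$, the \emph{weighted rank} of $j\in A$ is
\begin{equation}\label{eq:rank}
P_j=\frac{\sum_{k\in A}w_k\left(\one\{V_k>V_j\}+\xi\,\one\{V_k=V_j\}\right)}{\sum_{k\in A}w_k}.
\end{equation}
The following fact is standard.

\begin{lemma}\label{lem:rank}
For fixed $A$, weights and scores, $\sum_{j\in A}w_j\,\PP_\xi(P_j\le\alpha)=\alpha\sum_{j\in A}w_j$.
\end{lemma}
\begin{proof}
List the groups of tied scores in decreasing order. Assign to them consecutive subintervals of $[0,1]$, with lengths equal to their shares of the total weight. Then $P_j$ is uniform on the subinterval of its group. So if $j$ is drawn with probability proportional to $w_j$, then $P_j$ is uniform on $[0,1]$.
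\end{proof}

\subsection{Intuition under complex sampling}

Applied with $A=S$, Lemma~\ref{lem:rank} says that a unit \emph{inside} the sample rarely looks extreme. This holds for any design and any learner. To carry it over to a unit $j$ outside the sample, we will show the learner a data set that could have been a sample containing $j$.

Let $\mu_j$ be the law of $S$ given $j\notin S$, and let $\nu_j$ be the law of $S\setminus\{j\}$ given $j\in S$. These are distributions on subsets of $U\setminus\{j\}$, of sizes $n$ and $n-1$ respectively. We hold a draw from $\mu_j$ and would like a draw from $\nu_j$. It has to be a subset of the one we hold, because no other responses were collected.

A \emph{deletion rule} for $j$ is a randomized procedure that receives a sample $S\not\ni j$, does not look at responses, and either fails or returns a set $B_j\subset S$ of size $n-1$, in such a way that
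\begin{equation}\label{eq:rule}
\PP(B_j=b\mid j\notin S)\le\nu_j(b)\qquad\text{for every set } b.
\end{equation}
Its \emph{failure probability} is $\PP(\text{failure}\mid j\notin S)$. The rule is \emph{exact} if this probability is zero, in which case \eqref{eq:rule} holds with equality.

\section{Methods}\label{sec:methods}

\subsection{Choosing the unit to delete}\label{sec:algorithm}

The algorithm reveals information about $S$ a little at a time. Each piece of information is chosen to be equally likely under $\mu_j$ and $\nu_j$, or nearly so, and to update both distributions by the same factor. Eventually the updated $\nu_j$ is concentrated on one set, and that set lies inside $S$.

Fix $j$ and write $\mu=\mu_j$, $\nu=\nu_j$. For $T\subseteq U\setminus\{j\}$ let $T_i=\one\{i\in T\}$. The state of the algorithm is a collection of functions $f_i:\{0,1\}\to[0,\infty)$, $i\ne j$, initially all equal to $1$. Put
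\[
f(T)=\prod_{i\ne j}f_i(T_i),\qquad \mu_f(T)\propto f(T)\mu(T),\qquad \nu_f(T)\propto f(T)\nu(T),
\]
and
\[
m_i=\mu_f(T_i=1),\qquad m_i'=\nu_f(T_i=1),\qquad u_i=m_i-m_i'.
\]
Call $i$ \emph{kept} if $f_i(0)=0$, \emph{barred} if $f_i(1)=0$, and \emph{free} otherwise.

\paragraph{Algorithm:} Given $S\not\ni j$ and $\delta\in(0,1)$, set $\varepsilon=\delta/N$. While fewer than $n-1$ units are kept, perform one of the following rounds.
\begin{itemize}
\item \emph{Settling round.} If some free unit has $u_i\le\varepsilon$, take the first such $i$ and let $z=S_i$. With probability
\[
\min\{1,\ \nu_f(T_i=z)/\mu_f(T_i=z)\}
\]
set $f_i(1-z)=0$. Otherwise stop and fail.
\item \emph{Tilting round.} If every free unit has $u_i>\varepsilon$, set
\[
\kappa=\max_{i\text{ free}}\frac{m_i}{u_i},\qquad a_i=\kappa u_i-m_i\ge0 .
\]
Draw one free unit $i$ with probability $(a_i+S_i)/\kappa$. For that unit, replace $f_i(z)$ by $(a_i+z)f_i(z)$ for $z=0,1$.
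\end{itemize}
When $n-1$ units are kept, return them as $B_j$.

\begin{theorem}\label{thm:algorithm}
For every fixed-size design, the algorithm is a deletion rule for $j$. Given $j\notin S$, its expected number of rounds is at most $nN/\delta$. If the design is Rayleigh, its failure probability is at most $\delta$.
\end{theorem}

\begin{proof}
Condition throughout on $j\notin S$. The \emph{history} is the sequence of states visited and units selected. We prove by induction that, as long as the algorithm has not failed, $\mu_f$ and $\nu_f$ have positive normalizing constants and the law of $S$ given the history is $\mu_f$. We also prove that, for each set $b$, a round leading from $f$ to $\tilde f$ satisfies
\begin{equation}\label{eq:super}
\EE\left[\nu_{\tilde f}(b)\,\one\{\text{no failure}\}\mid\text{history}\right]\le\nu_f(b).
\end{equation}

\emph{Settling rounds.} The round sees $S_i=z$ and continues with probability
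\[
\min\{\mu_f(T_i=z),\ \nu_f(T_i=z)\}.
\]
If this can happen, both new normalizing constants are positive. The round depends on $S$ only through $S_i$, so the new conditional law of $S$ is $\mu_f(\cdot\mid T_i=z)=\mu_{\tilde f}$. The left side of \eqref{eq:super} is at most $\sum_z\nu_f(T_i=z)\,\nu_f(b\mid T_i=z)=\nu_f(b)$. The round fails with probability $|u_i|$.

\emph{Tilting rounds.} Let $\ell\ge2$ be $n$ minus the number of kept units. Every set in the support of $\mu_f$ contains $\ell$ free units, and every set in the support of $\nu_f$ contains $\ell-1$. Summing over free units gives $\sum m_i=\ell$ and $\sum u_i=1$. Hence $\sum a_i=\kappa-\ell$, which shows that $\kappa\ge2$, and
\begin{equation}\label{eq:constant}
\sum_{i\text{ free}}(a_i+T_i)=
\begin{cases}\kappa&\text{on the support of }\mu_f,\\ \kappa-1&\text{on the support of }\nu_f.\end{cases}
\end{equation}
In particular, the probabilities used in the round sum to one. The means of the factor $a_i+T_i$ under $\mu_f$ and $\nu_f$ are
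\begin{equation}\label{eq:means}
a_i+m_i=\kappa u_i>0,\qquad a_i+m_i'=(\kappa-1)u_i>0 .
\end{equation}
So the new normalizing constants are positive, and given the history, unit $i$ is drawn with probability $(a_i+m_i)/\kappa=u_i$. By Bayes' rule, the new conditional law of $S$ is proportional to $(a_i+T_i)\mu_f(T)$, which is $\mu_{\tilde f}$. By \eqref{eq:means} and then \eqref{eq:constant},
\[
\EE\left[\nu_{\tilde f}(b)\mid\text{history}\right]
=\sum_{i\text{ free}}u_i\,\frac{(a_i+b_i)\,\nu_f(b)}{(\kappa-1)u_i}=\nu_f(b).
\]
This completes the induction.

\emph{Number of rounds.} A settling round either fails or makes a free unit kept or barred, so there are at most $N-1$ of them. In a tilting round, a unit that attains the maximum defining $\kappa$ has $a_i=0$. It is drawn with conditional probability $u_i>\varepsilon$, and it then becomes kept. At most $n-1$ units are ever kept. Therefore $\varepsilon$ times the expected number of tilting rounds is at most $n-1$. The algorithm stops almost surely, after an expected number of rounds at most $N+(n-1)N/\delta\le nN/\delta$.

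\emph{The output.} Since $S$ lies in the support of $\mu_f$, it contains every kept unit. Hence $B_j\subset S$. When $n-1$ units are kept, $\nu_f$ is the point mass at $B_j$. By \eqref{eq:super}, the process $\nu_f(b)\one\{\text{no failure}\}$, frozen when the algorithm stops, is a bounded supermartingale. It starts at $\nu(b)$ and ends at $\one\{B_j=b\}$. This proves \eqref{eq:rule}.

\emph{Failure probability.} Suppose $p$ is Rayleigh, and let $p_f(s)\propto p(s)f(s\setminus\{j\})$. Replacing any zero values of the $f_i$ by $\eta>0$ gives a tilt of $p$, which converges to $p_f$ as $\eta\to0$. So the indicators of $i$ and $j$ have nonpositive covariance under $p_f$. Since $m_i=p_f(i\in S\mid j\notin S)$ and $m_i'=p_f(i\in S\mid j\in S)$, this says that $u_i\ge0$. Each settling round therefore fails with conditional probability at most $\varepsilon$, and the total is at most $N\varepsilon=\delta$.
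\end{proof}

A round takes one computation of $(m,m')$ and $O(N)$ further arithmetic operations. The entries of $m$ and $m'$ are ratios of sums of the form $\sum_s p(s)\prod_k f_k(s_k)$, which are easy to compute for the usual designs. For conditional Poisson sampling with parameters $\lambda_k$, such a sum is proportional to the coefficient of $t^n$ in $\prod_k\{f_k(0)+f_k(1)\lambda_kt\}$. For Sampford sampling it is proportional to the coefficient of $t^nv$ in
\[
\prod_k\left\{f_k(0)+f_k(1)\,\frac{\pi_k}{1-\pi_k}\,t\,\bigl(1+(1-\pi_k)v\bigr)\right\}.
\]
For a determinantal design it is a determinant. In these cases the expected number of arithmetic operations is polynomial in $N$ and $1/\delta$.

Theorem~\ref{thm:algorithm} also recovers the classical existence result, and with it the reason that Rayleigh designs are the natural class.

\begin{corollary}\label{cor:exact}
A fixed-size design is Rayleigh if and only if every tilt of it has an exact deletion rule for every unit.
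\end{corollary}
\begin{proof}
Tilts of a Rayleigh design are Rayleigh. For such a design, the joint laws of $(S,B_j)$ on the event of no failure are supported on nested pairs. They have total mass at least $1-\delta$, and marginals bounded by $\mu_j$ and $\nu_j$. Any limit point as $\delta\to0$ defines an exact rule. Conversely, an exact rule gives $\nu_j(T_i=1)\le\mu_j(T_i=1)$, which is nonpositive covariance of the indicators of $i$ and $j$.
\end{proof}

\subsection{Unequal probability sampling without replacement}\label{sec:wor}

Use the weights
\[
w_k=\frac{1-\pi_k}{\pi_k},
\]
which are the usual sampling weights minus one. For a unit $j\notin S$, the method is as follows.
\begin{enumerate}
\item Run a deletion rule for $j$. If it fails, let $\hat C_j$ be the whole response space. Otherwise put $A=B_j\cup\{j\}$.
\item For each candidate $y$, attach the response $y$ to $j$, compute the scores on $A$, and compute the weighted rank $P_j(y)$ from \eqref{eq:rank}.
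\item Report $\hat C_j=\{y:P_j(y)>\alpha\}$.
\end{enumerate}

The next lemma turns sums over units outside the sample into weighted sums over units inside it.

\begin{lemma}\label{lem:transfer}
Suppose each unit has a deletion rule, and let $\phi(j,A)\ge0$. Counting failed terms as zero,
\begin{equation}\label{eq:transfer}
\EE\sum_{j\notin S}\phi(j,B_j\cup\{j\})\le\EE\sum_{j\in S}w_j\,\phi(j,S).
\end{equation}
Equality holds for exact rules. If $\phi\le1$ and every failure probability is at most $\delta$, the two sides differ by at most $\delta(N-n)$.
\end{lemma}
\begin{proof}
By \eqref{eq:rule}, for each $b\subseteq U\setminus\{j\}$ of size $n-1$,
\[
\PP(j\notin S,\ B_j=b)\le(1-\pi_j)\,\nu_j(b)=w_j\,p(b\cup\{j\}).
\]
Multiply by $\phi(j,b\cup\{j\})$ and sum over $b$ and $j$. For each $j$, the gaps in the displayed inequality sum over $b$ to $1-\pi_j$ times the failure probability. Finally, $\sum_j(1-\pi_j)=N-n$.
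\end{proof}

\begin{theorem}\label{thm:coverage}
Fix any population and any score function.
\begin{enumerate}
\item[(a)] For every fixed-size design and any deletion rules, the sets $\hat C_j$ have coverage at least $1-\alpha$.
\item[(b)] For a Rayleigh design, the algorithm of Section~\ref{sec:algorithm} gives coverage between $1-\alpha$ and $1-\alpha+\delta$. The exact rules of Corollary~\ref{cor:exact} give coverage exactly $1-\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\phi(j,A)=\PP_\xi(P_j\le\alpha)$, with the scores computed on $A$ from the true responses. These scores do not depend on which member of $A$ is being tested. The left side of \eqref{eq:transfer} is the expected number of nonsampled units that are not covered. By Lemma~\ref{lem:rank}, the right side is
\[
\alpha\,\EE\sum_{j\in S}w_j=\alpha\sum_{j\in U}(1-\pi_j)=\alpha(N-n).
\]
Both parts now follow from Lemma~\ref{lem:transfer} and Theorem~\ref{thm:algorithm}.
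\end{proof}

An analyst may know that the design is Rayleigh without knowing $p$ itself.

\begin{corollary}\label{cor:union}
For $i\in S$, let $\hat C_j^{\,i}$ be the set obtained from $A=(S\setminus\{i\})\cup\{j\}$ with $\xi=1$. Under every fixed-size Rayleigh design, the sets $\bigcup_{i\in S}\hat C_j^{\,i}$ have coverage at least $1-\alpha$.
\end{corollary}
\begin{proof}
Taking $\xi=1$ can only increase $P_j(y)$. So the union contains the set given by an exact deletion rule.
\end{proof}

This version involves no randomization, and it uses the design only through the $\pi_k$.

\subsection{Stratified sampling}\label{sec:strata}

If strata are sampled independently, $\mu_j$ and $\nu_j$ differ only in the stratum of $j$. It is enough to run the deletion rule there and leave the other strata untouched. The quantities $n$ and $N$ in Theorem~\ref{thm:algorithm} then refer to that stratum, and the union in Corollary~\ref{cor:union} can be restricted to its sampled units. Under simple random sampling within strata, deleting one of these units uniformly at random is exact. With one sampled unit per stratum, deleting that unit is exact for any selection probabilities. In every case the rank \eqref{eq:rank} pools all the strata.

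We now show that such pooling is impossible without a deletion. A \emph{no-deletion rule} computes the score vector $V$ on $S\cup\{j\}$, with the candidate response attached to $j$, and excludes the candidate with some probability $\psi(j,S,V)$. The function $\psi$ is arbitrary and may depend on the design and the covariates. Every weighted form of full conformal prediction on $S\cup\{j\}$, with weights that do not depend on responses, is of this type.

\begin{proposition}\label{prop:impossible}
Suppose the design draws a fixed number of units, at most $r$, from each stratum. If a no-deletion rule has coverage at least $1-\alpha$ for every score function, then
\[
\frac1{N-n}\,\EE\sum_{j\notin S}\sup_V\psi(j,S,V)\le(r+1)\alpha .
\]
Consequently, for every score function and every candidate $y$, the probability that $y\in\hat C_j$ for a uniformly chosen nonsampled unit $j$ is at least $1-(r+1)\alpha$.
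\end{proposition}
\begin{proof}
For $|A|=n+1$ and $k\in A$, put $g(k,A)=p(A\setminus\{k\})\sup_V\psi(k,A\setminus\{k\},V)$. The expectation in the statement equals $\sum_A\sum_{k\in A}g(k,A)$. If $p(A\setminus\{k\})>0$, then exactly one stratum has a surplus member in $A$, and $k$ belongs to that stratum. So for each $A$, at most $r+1$ of the terms $g(k,A)$ are nonzero. Let $k_A$ index the largest.

Given $\eta>0$, define a score function that returns on $A$, whatever the responses, a vector $V$ for which $\psi(k_A,A\setminus\{k_A\},V)$ is at least $1-\eta$ times its supremum. Its expected number of uncovered units is at least $(1-\eta)\sum_Ag(k_A,A)$, and by assumption at most $\alpha(N-n)$. Let $\eta\to0$ and multiply by $r+1$.
\end{proof}

With two units per stratum and $\alpha=0.05$, every candidate is thus retained at least 85\% of the time. For a real response, the expected length of the set is infinite, no matter how many strata there are.

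\subsection{Successive sampling}\label{sec:order}

Drawing units one at a time with probability proportional to size need not give a Rayleigh design \citep{alexander}. It is, however, an \emph{order sampling} design \citep{rosen}. Each unit has an independent positive key $K_k$ with continuous distribution function $F_k$, and $S$ consists of the units with the $n$ smallest keys. We assume $0<F_k(t)<1$ for all $t>0$. Successive sampling with sizes $\lambda_k$ has $F_k(t)=1-e^{-\lambda_kt}$.

Here we delete the last unit drawn, and let its key $\tau$ set the weights. Write $B$ for the other $n-1$ sampled units. Form $\hat C_j$ from $A=B\cup\{j\}$ as in Section~\ref{sec:wor}, but with
\[
w_k(\tau)=\frac{1-F_k(\tau)}{F_k(\tau)} .
\]
The proof conditions on the keys of the other units, a device from priority sampling \citep{duffield}.

\begin{theorem}\label{thm:order}
Under order sampling, these sets have coverage exactly $1-\alpha$, for any population and any score function.
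\end{theorem}
\begin{proof}
Among the units other than $j$, let $B^{-j}$ be those with the $n-1$ smallest keys, and let $\tau^{-j}$ be the $n$th smallest key. This pair is independent of $K_j$. If $K_j>\tau^{-j}$, then $j\notin S$ and $(B,\tau)=(B^{-j},\tau^{-j})$. If $K_j<\tau^{-j}$, then $S=B^{-j}\cup\{j\}$, and $\tau^{-j}$ equals $\tau^+$, the $(n+1)$th smallest key in the population. Hence, for any $\phi\ge0$,
\begin{align*}
\EE\left[\one\{j\notin S\}\,\phi(j,B\cup\{j\},\tau)\right]
&=\EE\left[\{1-F_j(\tau^{-j})\}\,\phi(j,B^{-j}\cup\{j\},\tau^{-j})\right]\\
&=\EE\left[\one\{j\in S\}\,w_j(\tau^+)\,\phi(j,S,\tau^+)\right].
\end{align*}
Sum over $j$. Taking $\phi=1$ gives $\EE\sum_{j\in S}w_j(\tau^+)=N-n$. Now take $\phi(j,A,t)=\PP_\xi(P_j\le\alpha)$, computed with the true responses and the weights $w_k(t)$. By Lemma~\ref{lem:rank}, the expected number of uncovered units is $\alpha(N-n)$.
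\end{proof}

The same proof applies with strata. The deletion is made in the stratum of $j$, and every other stratum uses its smallest nonsampled key in place of $\tau$.

\subsection{Cluster sampling}\label{sec:cluster}

Now let $p$ be a fixed-size design on PSUs, possibly stratified. It selects a set $S$ of $n\ge2$ PSUs, with inclusion probabilities $\pi_c\in(0,1)$. Each PSU $c$ has a subsample $s_c$ of its units, which is observed if $c\in S$. The subsamples are independent of one another and of $S$, but their designs are otherwise arbitrary and may have further stages. A unit $k$ in PSU $c$ has sampling weight $\omega_k=1/\{\pi_c\,\PP(k\in s_c)\}$, assumed finite. Put $W_c=\sum_{k\in s_c}\omega_k$, and let $\overline W_c$ be a known constant with $W_c\le\overline W_c$ always. For simple random subsampling from $N_c$ units, we can take $\overline W_c=N_c/\pi_c$.

We can swap in the test unit's PSU, but the other responses in that PSU are unknown. So we use fits that leave it out. Let $\rho(D;x,y)$ be any real score for $(x,y)$ under a model fitted to the subsamples of a set $D$ of PSUs.

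For a unit $j$ in PSU $c$, take $B=S\setminus\{c\}$ if $c\in S$. Otherwise take $B$ from a deletion rule for $c$ that uses only $S$, and report the whole response space if it fails. For $d\in B$, let $R_d(x,y)=\rho(B\setminus\{d\};x,y)$. Define
\begin{equation}\label{eq:jack}
\hat C_j^{+}=\Bigl\{y:\ \overline W_c+\sum_{d\in B}\sum_{k\in s_d}\omega_k\one\{R_d(x_k,y_k)\ge R_d(x_j,y)\}>\alpha\Bigl(\overline W_c+\sum_{d\in B}W_d\Bigr)\Bigr\}.
\end{equation}
Define $\hat C_j^{\mathrm{mm}}$ in the same way, with $R_d(x_j,y)$ replaced by $\min_{e\in B}R_e(x_j,y)$. No refitting over candidate values is needed.

\begin{theorem}\label{thm:cluster}
For any population of $N$ units and any $\rho$,
\[
\frac1N\sum_{j\in U}\PP(y_j\in\hat C_j^{\mathrm{mm}})\ge1-\alpha,
\qquad
\frac1N\sum_{j\in U}\PP(y_j\in\hat C_j^{+})\ge1-2\alpha .
\]
If the first-stage design is Rayleigh, the deletion rules can be chosen exact, or computed by Theorem~\ref{thm:algorithm} with failure probability at most $\delta$.
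\end{theorem}
\begin{proof}
The last sentence restates Theorem~\ref{thm:algorithm} and Corollary~\ref{cor:exact}. For either kind of set, let $\phi_j(b)$ indicate that $y_j$ is not covered when $B=b$. It depends only on the subsamples of the PSUs in $b$. Combining the cases $c\in S$ and $c\notin S$ gives $\PP(B=b)\le\nu_c(b)=p(b\cup\{c\})/\pi_c$. Also $B$ is independent of the subsamples. Therefore
\[
\PP(y_j\text{ not covered})\le\frac{\EE\left[\one\{c\in S\}\,\phi_j(S\setminus\{c\})\right]}{\pi_c}
=\EE\left[\one\{c\in S,\ j\in s_c\}\,\omega_j\,\phi_j(S\setminus\{c\})\right],
\]
where the equality uses the independence of $s_c$ from $S$ and from the other subsamples.

Let $Z$ be the set of sampled units $j$ with $\phi_j(S\setminus\{c\})=1$, where $c$ is the PSU of $j$. Let $z=\sum_{j\in Z}\omega_j$ and $W=\sum_{c\in S}W_c$. We have shown that the expected number of uncovered units is at most $\EE z$. Since $\EE W=N$, it suffices to show that $z\le\alpha W$ for $\hat C^{\mathrm{mm}}$ and $z\le2\alpha W$ for $\hat C^+$.

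Fix the sample, and assume $Z$ is nonempty. For $k\in s_d$ and $c\in S\setminus\{d\}$, write $R_k^c=\rho(S\setminus\{c,d\};x_k,y_k)$. For $j\in s_c$, let $L_j$ be the double sum in the definition of its set, evaluated at $B=S\setminus\{c\}$ and $y=y_j$. If $j\in Z$, then $(1-\alpha)\overline W_c+L_j\le\alpha(W-W_c)$. As $W_c\le\overline W_c$, this gives
\begin{equation}\label{eq:light}
W_c+L_j\le\alpha W .
\end{equation}

For $\hat C^{\mathrm{mm}}$, put $\underline R_k=\min_{c\in S\setminus\{d\}}R_k^c$ for $k\in s_d$. Choose $j\in Z$ with the smallest $\underline R_j$, and let $c$ be its PSU. Any $k\in Z$ either lies in $s_c$ or has $R_k^c\ge\underline R_k\ge\underline R_j$. Its weight is therefore counted in $W_c+L_j$, and \eqref{eq:light} gives $z\le\alpha W$.

For $\hat C^+$, say that $k\in s_d$ \emph{counts against} $j\in s_c$ if $d=c$ or $R_k^c\ge R_j^d$. The total weight counting against $j$ is $W_c+L_j$. For any $j,k\in Z$, at least one counts against the other. Summing $\omega_j\omega_k$ over ordered pairs and using \eqref{eq:light} gives $z^2/2\le\alpha Wz$, so $z\le2\alpha W$.
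\end{proof}

When PSU weights are comparable, these sets can be informative with on the order of $1/\alpha$ PSUs in total, however they are spread over strata.

\section{Examples}\label{sec:examples}

\subsection{Two units per stratum}\label{sec:pairs}

Take $H$ strata of a common even size $M\ge4$, and draw a simple random sample of two units from each. All weights are equal. Fit one intercept per stratum by least squares, and use absolute residuals as scores.

\paragraph{Without deletion:} Suppose that half of the responses in each stratum are $0$ and half are $1$. Apply the usual pooled full conformal method to $S\cup\{j\}$, with $\xi=1$. For a uniformly chosen nonsampled $j$, both sampled responses in its stratum differ from $y_j$ with probability
\[
\frac{M/2}{M-1}\cdot\frac{M/2-1}{M-2}=\frac{M}{4(M-1)}>\frac14 .
\]
In that event $j$ has score $2/3$, while every other score is at most $1/2$. Its rank is $1/(n+1)$. So coverage is below $3/4$ for every $\alpha\ge1/(n+1)$. Since $M$ is arbitrary, a small sampling fraction alone does not justify treating a design as if it sampled with replacement.

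\paragraph{With deletion:} Now let the responses be arbitrary real numbers. Delete one of the two sampled units in the stratum of $j$ at random, and call the remaining one $i$. Let $D_{(1)}\le\cdots\le D_{(H-1)}$ be the absolute differences between the two sampled responses in each of the other strata, and set $D_{(H)}=\infty$. Both $i$ and $j$ have score $|y-y_i|/2$, so with $\xi=1$ our set is
\[
\hat C_j=y_i\pm D_{(\lceil(1-\alpha)H\rceil)} .
\]
It is finite once $H\ge1/\alpha$. Its coverage is at least $1-\alpha$ even if the strata have entirely different distributions.

\subsection{One round of the algorithm}

Take conditional Poisson sampling with $N=4$, $n=2$, $j=4$ and $(\lambda_1,\lambda_2,\lambda_3)=(1,2,3)$. Initially
\[
m=(5,8,9)/11,\qquad m'=(1,2,3)/6,\qquad u=(19,26,21)/66 .
\]
For $\varepsilon<19/66$ the first round is a tilting round, with $\kappa=18/7$ and $a=(2/7,2/7,0)$. If $S=\{1,3\}$, it draws units $1,2,3$ with probabilities $1/2$, $1/9$ and $7/18$. Drawing unit $3$ keeps it, so the algorithm deletes unit $1$ and stops. Drawing unit $1$ or $2$ multiplies that unit's $\lambda$ by $9/2$ in both distributions, and another round follows.

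\section{Extensions}\label{sec:extensions}

\subsection{Practical considerations}

\paragraph{Avoiding trivial sets:} Under a Rayleigh design, the whole response space need not be reported after a failure. Instead, work at level $\alpha-\delta$ and delete an arbitrary unit when the algorithm fails. Failures add at most $\delta$ to the miscoverage, so coverage remains at least $1-\alpha$.

\paragraph{Computing cost:} Our bound is polynomial in $1/\delta$, and we have not obtained an exact rule in polynomial time. For a large unstratified sample, the union in Corollary~\ref{cor:union} may be more convenient than the algorithm.

\paragraph{What is not covered:} Coverage is averaged over samples and test units. The weights are design weights, and we make no claim about weights adjusted for nonresponse or by raking. For designs that are far from Rayleigh, such as systematic sampling, Theorem~\ref{thm:coverage}(a) still holds, but the algorithm may fail often.

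\subsection{Other uses for deletion in survey methodology}

\begin{itemize}
\item \emph{Domains.} To cover a fixed domain, restrict the sums in \eqref{eq:rank} to its members while still fitting the model to all of $A$. Lemmas~\ref{lem:rank} and \ref{lem:transfer} show that the expected number of uncovered units in the domain is at most $\alpha$ times its expected number of nonsampled units.
\item \emph{Cross-validation.} Let $\phi(j,A)$ be the loss at $j$ of a model fitted to $A\setminus\{j\}$. For exact rules, Lemma~\ref{lem:transfer} shows that the $w$-weighted leave-one-out error is unbiased for the total loss over nonsampled units, each predicted from its own set $B_j$.
\item \emph{Sample maintenance.} If a unit must be brought into an existing Rayleigh sample, a deletion rule produces the correct conditional design by replacing just one respondent.
\end{itemize}

\section{Conclusion}\label{sec:conclusion}

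Under the usual fixed-size designs, exact prediction with an arbitrary learner costs one observation. Without that deletion, full conformal prediction cannot usefully combine small strata. With it, the remaining sample serves both to fit the model and to calibrate it, and the correct weights are the familiar ones.

Three questions remain open. Can an exact deletion rule be computed in polynomial time for every Rayleigh design? How many deletions are needed under balanced sampling? And for multistage samples, can coverage $1-\alpha$ be attained without either splitting the sample or taking the conservative minimum in $\hat C_j^{\mathrm{mm}}$?

\appendix

\section{Precision of the prediction sets}\label{sec:precision}

Coverage needs no assumption on the learner. To describe the size of the sets in Section~\ref{sec:wor}, suppose that the fitted scores are close to a fixed function $v(x,y)$. Write $v_k=v(x_k,y_k)$ and $M=N-n$, and define
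\[
G(q)=\frac1M\sum_{k\in U}(1-\pi_k)\one\{v_k>q\},\qquad q(\beta)=\inf\{q:G(q)\le\beta\}.
\]
An oracle who knew the population would report $\{y:v(x_j,y)\le q(\alpha)\}$. Put
\[
n_{\mathrm{eff}}=\frac{M^2}{\sum_k\pi_k(1-\pi_k)w_k^2},\qquad \gamma=\frac{\max_kw_k}{M}.
\]
With equal inclusion probabilities, $n_{\mathrm{eff}}=n/(1-n/N)$ and $\gamma=1/n$, regardless of the stratification.

\begin{proposition}
Let the design be fixed-size and Rayleigh, and let $t>0$ satisfy $t+\gamma<\min(\alpha,1-\alpha)$. With probability at least $1-4/(n_{\mathrm{eff}}t^2)$, the following holds simultaneously for all $j\notin S$, all deletions, all $\xi\in[0,1]$, all $y$ and all $\eta\ge0$. If $|V_j-v(x_j,y)|\le\eta$ and $|V_k-v_k|\le\eta$ for every $k\in B_j$, then
\begin{align*}
v(x_j,y)>q(\alpha-t-\gamma)+2\eta&\quad\text{implies}\quad y\notin\hat C_j,\\
v(x_j,y)<q(\alpha+t+\gamma)-2\eta&\quad\text{implies}\quad y\in\hat C_j .
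\end{align*}
\end{proposition}
\begin{proof}
Let $\pi_{kl}$ be the joint inclusion probabilities. For constants $|c_k|\le w_k$, the fixed sample size and the inequalities $\pi_{kl}\le\pi_k\pi_l$ give
\[
\mathrm{Var}\sum_{k\in S}c_k=\sum_{k<l}(\pi_k\pi_l-\pi_{kl})(c_k-c_l)^2\le2\sum_k\pi_k(1-\pi_k)c_k^2\le\frac{2M^2}{n_{\mathrm{eff}}}.
\]
Write $q_1=q(\alpha-t-\gamma)$ and $q_2=q(\alpha+t+\gamma)$, and let
\[
D_1=\sum_{k\in S}w_k(\one\{v_k>q_1\}-\alpha),\qquad D_2=\sum_{k\in S}w_k(\one\{v_k\ge q_2\}-\alpha).
\]
Then $\EE D_1\le-(t+\gamma)M$ and $\EE D_2\ge(t+\gamma)M$. By Chebyshev's inequality, $D_1\le-\gamma M$ and $D_2>\gamma M$ both hold with the stated probability. Work on this event, and let $i$ be the deleted unit.

In the first case, any $k\in B_j$ with $V_k\ge V_j$ has $v_k>q_1$. Therefore
\[
\sum_{k\in A}w_k(\one\{V_k\ge V_j\}-\alpha)\le D_1+\alpha w_i+(1-\alpha)w_j\le0,
\]
so $P_j(y)\le\alpha$. In the second case, any $k\in B_j$ with $v_k\ge q_2$ has $V_k>V_j$. Therefore
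\[
\sum_{k\in A}w_k(\one\{V_k>V_j\}-\alpha)\ge D_2-(1-\alpha)w_i-\alpha w_j>0,
\]
so $P_j(y)>\alpha$.
\end{proof}

The conclusion is uniform over deletions, so it also applies to the union in Corollary~\ref{cor:union} when the scores are within $\eta$ of $v$ for every deletion.

\end{document}
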